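# A short proof of the one-sided Nullstellensatz over division rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aryapoor recently proved strong and explicit forms of the Nullstellensatz for left ideals of $D[x_1,\dots,x_n]$, where $D$ is an arbitrary division ring. We give a short proof of both forms that uses only the Hilbert basis theorem. It needs neither the Amitsur–Small theorem nor the Robson–Small contraction theorem. The same proof applies to filtered rings such as Weyl algebras, whose simple modules need not be finite-dimensional.

## 1. Introduction

Let $D$ be a division ring and let $R=D[x_1,\dots,x_n]$, with central variables. For a left ideal $I$, let $J(I)$ be the intersection of the maximal left ideals containing $I$. An empty intersection is $R$.

An element $a\in R$ is *integral* over $I$ if
$$a^N\in I+Ia+\dots+Ia^{N-1}\quad\text{for some }N\ge1 .$$
A left ideal $P$ is a *G-left ideal* if some element $a$, called a *witness*, is not integral over $P$ but is integral over every left ideal properly containing $P$.

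**Theorem 1** (Aryapoor [6, Theorems 1.8 and 1.9]). *Let $I$ be a left ideal of $R$.*

*(a) (Strong form.) $J(I)$ is the intersection of the G-left ideals containing $I$.*

*(b) (Explicit form.) $J(I)=\{f\in R : gf \text{ is integral over } I \text{ for every } g\in R\}$.*

### Previous results

Amitsur and Small [2] proved the weak form: simple $R$-modules are finite-dimensional over $D$. Resco, Stafford and Warfield [11] gave another proof and a generalization. For the quaternions, Alon and Paran [1] proved a strong form and Aryapoor [4] an explicit form. Cimprič and Schötz [7] proved a strong form for coefficients in any finite-dimensional algebra.

For arbitrary $D$, the only earlier proof of Theorem 1 that I know is that of [6]. It rests on two substantial inputs.

1. The first is a theory of integral dependence, quoted in [6, §2]. It includes a comparison of three radicals, and a bijection between G-left ideals with witness $a$ and maximal left ideals of $R[t]$ containing $1-at$.
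2. The second is the theorem of Robson and Small [12, Proposition 5.3] that a maximal left ideal of $R[t]$ contracts to a finite intersection of maximal left ideals of $R$. This can be derived from the weak form by a semisimplicity argument, as in [6, §3.3].

### What is new

Sections 2 and 3 prove Theorem 1 without either input and without the weak form. There are two simplifications.

* We substitute $a$ for $t$ and apply one elimination lemma to the resulting left ideal of $R[t]$, which need not be maximal. Thus nothing has to be proved about simple $R[t]$-modules or their restrictions to $R$.
* The central polynomial needed for the elimination comes from a single use of the ascending chain condition. This replaces the two preparatory lemmas of [2]. No monomial orders, factorization in $D[t]$, localization or generic freeness are needed.

The last two sections are supplements. Section 4 recovers the refinement [6, Theorem 3.5] that a G-left ideal is a *finite* intersection of maximal left ideals. Section 5 extends Theorem 1 to a class of filtered rings not treated in [6]. The separate extension in [6, §3.3], to fully bounded noetherian Jacobson coefficient rings, is not considered here.

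### Borrowed ideas

The minimal-degree argument in Step 2 below is that of Amitsur and Small [2, Lemma C]; see also [5, §3]. Step 1 is a form of Euclid's argument that there are infinitely many primes. Treating an endomorphism as a variable of degree zero and passing to leading forms goes back to Quillen [10]. Related two-sided Nullstellensätze appear in [3], [8] and [9, Chapter 9].

## 2. An elimination lemma

Let $S=R[t]$, with $t$ central. By the Hilbert basis theorem, $R$ and $S$ are left noetherian.

**Lemma 2.** *Let $K$ be a left ideal of $S$ such that $K+Sp=S$ for every $p\in D[t]$ with constant term $1$. Then $K$ contains a power of $t$.*

*Proof.* Grade $S$ by total degree in $x_1,\dots,x_n$, so that its degree-zero part is $D[t]$, and put $\deg 0=-\infty$. For $F\neq0$, let $F^*$ be the homogeneous component of $F$ of highest degree. Let $K^*$ be the additive group generated by the $F^*$ with $0\ne F\in K$. Then $K^*$ is a left ideal, and each of its nonzero homogeneous elements equals $E^*$ for some $E\in K$.

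*Step 1: choose $p$.* Let $k$ be the prime field of $D$. Each nonzero $q\in t\,k[t]$ is central, so
$$A_q=\{H\in S: qH\in K^*\}$$
is a left ideal. Choose $q$ with $A_q$ maximal among these left ideals, and put $p=1-q$. Since $A_q\subseteq A_{pq}$, we have $A_q=A_{pq}$. If $pH\in K^*$, then $H\in A_{pq}=A_q$, so also $qH\in K^*$. As $H=pH+qH$, this shows
$$pH\in K^*\ \Longrightarrow\ H\in K^*. \tag{1}$$

*Step 2: eliminate the $x_i$.* By hypothesis, and since $p$ is central, there is $F\in S$ with $pF-1\in K$. Choose such an $F$ of least degree.

Suppose $\deg F>0$. Then $pF^*=(pF-1)^*\in K^*$, so by (1) we have $F^*=E^*$ for some $E\in K$. But then $p(F-E)-1\in K$ and $\deg(F-E)<\deg F$, a contradiction.

Hence $F\in D[t]$. Since $p$ is nonconstant, $pF-1$ is a nonzero element of $K\cap D[t]$.

*Step 3: obtain a power of $t$.* Multiply this element on the left by the inverse of its lowest nonzero coefficient. We get $t^Nu\in K$, where $N\ge0$ and $u\in D[t]$ has constant term $1$. By hypothesis $1\in K+Su$. Therefore $t^N\in t^NK+S\,t^Nu\subseteq K$. ∎

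## 3. Proof of Theorem 1

**Proposition 3.** *Suppose that $a\in R$ is not integral over the left ideal $I$. Then there is an intersection $Q\supseteq I$ of maximal left ideals such that $a$ is not integral over $Q$.*

*Proof.* The left ideal $L=\sum_{i\ge0}Ia^i$ satisfies $La\subseteq L$. Since $R$ is left noetherian, $L=\sum_{i<N}Ia^i$ for all large $N$. If $L$ contained a power of $a$, it would contain all higher powers, and $a$ would be integral over $I$. So $L$ contains no power of $a$.

For $F=\sum r_it^i\in S$, with $r_i\in R$, put $F(a)=\sum r_ia^i$. This substitution need not be multiplicative, but it is left $R$-linear and satisfies $(tF)(a)=F(a)\,a$. Hence
$$K=\{F\in S: F(a)\in L\}$$
is a left ideal of $S$ that contains $L$ and no power of $t$. By Lemma 2, some proper left ideal $K'$ of $S$ contains both $K$ and a polynomial $1-ht$ with $h\in D[t]$.

Choose a maximal left ideal $\mathfrak m$ of $R$ containing the proper left ideal $K'\cap R$. Then $L\subseteq\mathfrak m$. Since $F-F(a)\in K$ for every $F\in S$, we have
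$$F\in K'\ \Longrightarrow\ F(a)\in K'\cap R\subseteq\mathfrak m. \tag{2}$$
For $N\ge1$, apply (2) to $1-h^Nt^N$, which is a left multiple of $1-ht$. We get $1-ra^N\in\mathfrak m$ for some $r\in R$. Thus $\mathfrak m$ contains no power of $a$.

Now put
$$Q=\{r\in R: ra^i\in\mathfrak m\text{ for all }i\ge0\}.$$
Then $I\subseteq Q$, because $L\subseteq\mathfrak m$. The left ideal $Q$ is the intersection of the annihilators of the nonzero elements $a^i+\mathfrak m$ of the simple module $R/\mathfrak m$, and each of these annihilators is a maximal left ideal. Finally, $\sum_i Qa^i\subseteq\mathfrak m$ contains no power of $a$, so $a$ is not integral over $Q$. ∎

*Proof of Theorem 1(a).* Let $P$ be a G-left ideal with witness $a$, and apply Proposition 3 to $P$ and $a$. The definition of a witness forces $Q=P$. So every G-left ideal is an intersection of maximal left ideals, and every G-left ideal containing $I$ contains $J(I)$.

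Conversely, $1$ is integral over a left ideal exactly when that left ideal is $R$. So every maximal left ideal is a G-left ideal with witness $1$, which gives the reverse inclusion. ∎

*Proof of Theorem 1(b).* Suppose that some $a=gf$ is not integral over $I$, and take $Q$ as in Proposition 3. Every element of $Q$ is integral over $Q$, so $a\notin Q$ and hence $f\notin Q$. Since $J(I)\subseteq Q$, we get $f\notin J(I)$.

Conversely, suppose that $f$ lies outside a maximal left ideal $\mathfrak m\supseteq I$. Choose $g$ so that $a=gf$ satisfies $a-1\in\mathfrak m$. Then $ra\equiv r\pmod{\mathfrak m}$ for every $r\in R$. Hence $Ia^i\subseteq\mathfrak m$ for all $i$, while $a^N\equiv1\pmod{\mathfrak m}$ for all $N$. So $gf$ is not integral over $I$. ∎

This completes the proof of Theorem 1.

## 4. Supplement: the intersection is finite

**Corollary 4** ([6, Theorem 3.5]). *Every G-left ideal $P$ of $D[x_1,\dots,x_n]$ is a finite intersection of maximal left ideals.*

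*Proof.* Run the proof of Proposition 3 for $P$ and a witness $a$, choosing $K'$ to be a maximal left ideal of $S$. As above, $Q=P$. For $r\in K'\cap R$, applying (2) to each $rt^i$ shows that $r\in Q$. Thus $P\subseteq K'\cap R\subseteq Q=P$, so $R/P$ embeds in $S/K'$.

The left ideal $K'$ contains a nonzero element of $D[t]$. Otherwise maximality would give $K'+Sp=S$ for every nonzero $p\in D[t]$, and Lemma 2 would put a power of $t$ in $K'$, a contradiction. The $n+1$ variables of $S$ play symmetric roles, so $K'$ contains a monic polynomial over $D$ in each variable.

Division by these polynomials shows that finitely many monomials span $S/K'$ as a left $D$-space. (This also reproves the Amitsur–Small theorem.) Hence $R/P$ is finite-dimensional over $D$.

Among the finite intersections of maximal left ideals containing $P$, there is therefore a minimal one. It lies in every maximal left ideal containing $P$, so it equals $J(P)=P$. ∎

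## 5. Supplement: filtered rings

Sections 2 and 3 do not depend on the $x_i$ being central, and they give the following more general result.

**Theorem 5.** *Let $R=\bigcup_{d\ge0}R_d$ be a ring with an ascending filtration, $R_iR_j\subseteq R_{i+j}$. Suppose that $R_0=D$ is a division subring containing $1$ and that $\operatorname{gr}R$ is left noetherian. Then statements (a) and (b) of Theorem 1 hold for every left ideal $I$ of $R$.*

*Proof.* Since $\operatorname{gr}R$ is left noetherian, so is $R$ [9, Theorem 1.6.9]. Section 3 uses only this fact and Lemma 2, so it suffices to check the lemma.

Filter $S=R[t]$ by the groups $R_d[t]$. Then $\operatorname{gr}S=(\operatorname{gr}R)[t]$ is left noetherian. For $F\ne0$, let $\deg F$ be the least $d$ with $F\in R_d[t]$, and let $F^*$ be the class of $F$ in the degree-$d$ part of $\operatorname{gr}S$. Put $K^*=\operatorname{gr}K$, and form the left ideals $A_q$ in $\operatorname{gr}S$.

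Step 1 is unchanged, because $k[t]$ is central in both $S$ and $\operatorname{gr}S$. In Step 2, the equality $(pF-1)^*=pF^*$ still holds: $p$ has constant term $1$, so it is not a zero divisor in $(\operatorname{gr}R)[t]$. The rest of the proof is unchanged. ∎

Theorem 5 covers Weyl algebras over division rings, enveloping algebras of finite-dimensional Lie algebras, and Ore extensions $D[x;\sigma,\delta]$ with $\sigma$ an automorphism.

The first Weyl algebra over a field of characteristic zero has no nonzero finite-dimensional modules. It also has prime left ideals that are not intersections of maximal left ideals [7]. Thus Aryapoor's two forms of the Nullstellensatz hold in a ring where both the weak form and the strong form in terms of prime left ideals fail.
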